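\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Div}{\operatorname{Div}}

\begin{document}

\begin{center}
{\Large\bf Spin-1 gravitational waves and the linearity of Einstein's equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Nilpotent perturbations of the Minkowski metric which have geodesic rays and solve both the linearised and the exact vacuum equations are classified. Apart from flat and Kerr--Schild metrics, they give precisely Kundt's plane-fronted waves, including all those of Petrov type III. In the harmonic gauge the rays are automatically geodesic, and the curved solutions which are not of Kerr--Schild form make up three explicit families. The first contains the spin-1 waves of Canfora, Vilasi and Vitale, whose curvature has spin 2. The other two carry a spin-1 curvature amplitude which no change of coordinates or of observer can remove.
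\end{abstract}

\section*{Introduction}

A weak plane gravitational wave deforms a detector only transversally, with a spin-2 pattern. This statement rests on two idealisations: the field equations are linearised, and the wave is uniform across its fronts. Metrics which solve both the exact and the linearised equations are useful for dropping the second one, since their properties cannot be blamed on the first.

Canfora, Vilasi and Vitale \cite{CVV02} studied from this point of view the metrics
\begin{equation}
g=dx^2+dy^2+2\,du\,dv+dw\,d\ln|u|,\qquad w_{,xx}+w_{,yy}=0. \label{cvv}
\end{equation}
The perturbation is in the harmonic gauge, is not square integrable, and has only one transverse index. They interpreted it as a wave of spin 1, and this interpretation was developed in \cite{CV04,SVV10}. The curvature of (\ref{cvv}), however, is of Petrov type N. One may therefore ask whether a wave with the same formal properties can have spin 1 \emph{in its curvature}.

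On the theoretical side, the classical case in which Einstein's equations become linear is that of the Kerr--Schild metrics \cite{GG75,Xa78,HV16}. In vacuum these are never of type III \cite[Ch.~32]{SKMHH03}. The perturbation in (\ref{cvv}) belongs to the \emph{extended} Kerr--Schild class \cite{Bo92,AC09}
\begin{equation}
h=k\otimes\xi+\xi\otimes k,\qquad k\cdot k=k\cdot\xi=0. \label{xks}
\end{equation}
Ett and Kastor \cite{EK10} gave sufficient conditions for the Ricci tensor of $\eta+h$ to be quadratic in $h$. They argued that the quadratic term does not vanish in general. M\'alek \cite{Ma14} showed that with geodesic $k$ these metrics are in general of type I, and that they include the type III Kundt waves. Neither work determines which of them solve the linearised equations.

Thus, it is natural to look for all smooth perturbations $h$ of a region of four-dimensional Minkowski space such that:

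I. $h^\mu{}_\nu$ is nilpotent at each point;

II. $h$ solves the linearised vacuum equations, and $g=\eta+h$ solves the exact ones;

III. $h$ is in the harmonic gauge, $\partial^\mu h_{\mu\nu}=0$.

\noindent The waves (\ref{cvv}) satisfy all three conditions. By the algebraic classification of symmetric tensors \cite[Ch.~5]{SKMHH03}, condition I is equivalent to (\ref{xks}). Rank one is the Kerr--Schild case, so that only rank two remains. The integral curves of $k$ will be called \emph{rays}. The aim of this article is to prove the following two results.

\begin{theorem}
Let $h$ have rank two, satisfy I and II, and have geodesic rays; the last assumption is automatic if III holds. On the open set where $g$ is curved, the rays have no shear, twist or expansion, $g$ is of type III or N with repeated principal direction $k$, and $\eta+zh$ is Ricci flat for every real $z$.

Conversely, near a generic point, every vacuum metric of type III or N with non-expanding, non-twisting rays can be written as $\eta+h$, where $\eta$ is flat and $h$ satisfies I and II and has geodesic rays.
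\end{theorem}

\begin{theorem}
Let $h$ have rank two and satisfy I, II and III. Near each point of an open dense subset of the region where $g$ is curved, there are inertial coordinates, $\eta=dx^2+dy^2+2\,du\,dv$, in which
\begin{equation}
h=2\,du\,\re\big[(\bar f+q)\,d\zeta\big]+\re\big[-2vf'+\bar\zeta\dot f+W\big]\,du^2 . \label{main}
\end{equation}
Here $\zeta=x+iy$, the functions $f,q,W$ are holomorphic in $\zeta$ and smooth in $u$, a prime is $\partial_\zeta$ and a dot is $\partial_u$. The function $W$ is arbitrary, and one of the following holds:
\begin{enumerate}
\item[(a)] $f=(1\pm i)\,b\,\zeta$, and $q$ is arbitrary;
\item[(b)] $f$ is a polynomial of degree two in $\zeta$, and $q=-\big[\frac12(f^2)''+ib\big]/\,\overline{f''}$;
\item[(c)] $f^2=ia_2\zeta^2+a_1\zeta+a_0$ with $a_1^2\neq4ia_0a_2$, and $q=ibf''$.
\end{enumerate}
The coefficients are functions of $u$, with $b$ and $a_2$ real. All these fields satisfy I, II and III. Those in (a) are flat or of type N. Those in (b) and (c) are of type III, with spin-1 curvature amplitude $f''\neq0$.
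\end{theorem}

As geometries, all these waves lie in the class found by Kundt \cite{Ku61}, and those of Theorem 2 in the subclass of Kerr and Goldberg \cite{KG61}. What is new is that they linearise exactly, that no other curved metric of this kind does, and the explicit list in the harmonic gauge.

The article is organized as follows. In section \textbf{1} the rays are shown to be free of shear, twist and expansion. Section \textbf{2} completes the proof of Theorem 1. In section \textbf{3} the harmonic gauge condition is solved. Section \textbf{4} is devoted to the polarization and section \textbf{5} to the sources.

In the following, $\nabla$ and $\nabla^2$ act in the Euclidean $(x,y)$ plane unless they carry a space-time index.

\section{Nilpotent vacuum gravitational fields}

Let $h$ have rank two and put $g_z=\eta+zh$. The Newman--Penrose formalism \cite{NP62} is used in the conventions of \cite[Ch.~7]{SKMHH03}. If $(D,\Delta,\delta,\bar\delta)$ is a null tetrad of $\eta$ with $D=k$, then a null tetrad of $g_z$ is obtained by the substitution
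\begin{equation}
\delta\to\delta+z\omega D,\qquad \Delta\to\Delta+zUD, \label{tetrad}
\end{equation}
where $\omega=-\xi(\delta)$ and $U=-\xi(\Delta)$. Rank two means that $\omega\neq0$. With
\[
T=\tau+\bar\pi,\qquad S=\bar\alpha+\beta,\qquad C=\bar\alpha-\beta,
\]
the spin coefficients of $g_z$ are read off from the commutators
\begin{equation}
\begin{aligned}
{[\Delta,D]}&=(\gamma+\bar\gamma)D+(\epsilon+\bar\epsilon)\Delta-\bar T\delta-T\bar\delta,\\
[\delta,D]&=(S-\bar\pi)D+\kappa\Delta-(\bar\rho+\epsilon-\bar\epsilon)\delta-\sigma\bar\delta,\\
[\delta,\Delta]&=-\bar\nu D+(\tau-S)\Delta+(\mu-\gamma+\bar\gamma)\delta+\bar\lambda\bar\delta,\\
[\bar\delta,\delta]&=(\bar\mu-\mu)D+(\bar\rho-\rho)\Delta+\bar C\delta-C\bar\delta.
\end{aligned}\label{comm}
\end{equation}

Condition II enters through the following remark. Each tetrad component of the Ricci tensor of $g_z$ has a double zero at $z=0$ and a zero at $z=1$. Hence, \emph{if it is a polynomial in $z$ of degree at most two, it vanishes identically}.

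\subsection{The rays}

By (\ref{tetrad}) and (\ref{comm}), $\kappa$, $\sigma$ and $\epsilon+\bar\epsilon$ do not depend on $z$, and $\tau,\pi,\alpha,\beta$ are affine in $z$. The coefficient $\rho$ is changed by $iz\im(\bar\omega\kappa)$. Then
\[
\Phi_{00}=D\rho-\bar\delta\kappa-\rho^2-|\sigma|^2-(\epsilon+\bar\epsilon)\rho+\bar\kappa\tau+\kappa(3\alpha+\bar\beta-\pi)
\]
is quadratic in $z$, with leading coefficient $(\im\bar\omega\kappa)^2$. Thus $\im(\bar\omega\kappa)=0$, as was noticed in \cite{EK10}.

Contracting III with $k^\nu$ gives $\xi_\nu k^\mu\partial_\mu k^\nu=0$, that is $\re(\bar\omega\kappa)=0$. So III forces $\kappa=0$.

From now on the rays are assumed to be geodesic. The field $k$ is affinely parametrised and the tetrad of $\eta$ is parallel along it, so that $\kappa=\epsilon=\pi=0$ at $z=0$. Define
\begin{equation}
s=\sigma\,\frac{\bar\omega}{\omega},\qquad c=\rho-s,\qquad 2t=\bar\rho+s-\frac{D\omega}{\omega}. \label{defs}
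\end{equation}
The real and imaginary parts of $\rho,s,c,t$ will carry the subscripts $1$ and $2$. Substitution of (\ref{tetrad}) in (\ref{comm}) shows that:
\begin{itemize}
\item $\kappa=\epsilon=0$ for all $z$, and $\rho$, $\sigma$, $T$, $\tau-S$ do not depend on $z$;
\item $\tau$, $S$ and $-\bar\pi$ are changed by $z\omega t$, and $C$ is changed by $z\omega c$;
\item $\lambda$, $\gamma+\bar\gamma$ and $\mu-\gamma+\bar\gamma$ are affine in $z$;
\item $\bar\mu-\mu$ is quadratic in $z$, with leading coefficient
\[
\bar\omega(D\omega+\omega c)-\mathrm{c.c.}=-4it_2|\omega|^2 .
\]
\end{itemize}
Hence the coefficients of $z^2$ in $\mu$ and $\gamma$ are $2it_2|\omega|^2$ and $it_2|\omega|^2$, respectively.

\subsection{The optical scalars}

The Sachs equations $D\rho=\rho^2+|\sigma|^2$ and $D\sigma=2\rho_1\sigma$ hold for $\eta$, and so $\Phi_{00}=\Psi_0=0$ for all $z$. The other Ricci identities needed are
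\begin{align}
D\tau&=T\rho+\bar T\sigma+\Psi_1+\Phi_{01},\label{n1}\\
\delta\rho-\bar\delta\sigma&=\rho S-\sigma(\bar S+2\bar C)+(\rho-\bar\rho)\tau-\Psi_1+\Phi_{01},\label{n2}\\
\delta\tau-\Delta\sigma&=\mu\sigma+\bar\lambda\rho+(\tau-C)\tau-(3\gamma-\bar\gamma)\sigma+\Phi_{02},\label{n3}\\
D\gamma&=T\alpha+\bar T\beta+\tau\pi+\Psi_2+\Phi_{11}-\Lambda,\label{n4}\\
\Delta\rho-\bar\delta\tau&=-\rho\bar\mu-\sigma\lambda-(\bar C+\bar\tau)\tau+(\gamma+\bar\gamma)\rho-\Psi_2-2\Lambda,\label{n5}\\
\delta\alpha-\bar\delta\beta&=\mu\rho-\lambda\sigma+|\alpha|^2+|\beta|^2-2\alpha\beta+\gamma(\rho-\bar\rho)\notag\\
&\qquad-\Psi_2+\Phi_{11}+\Lambda.\label{n6}
\end{align}
They determine $\Phi_{01},\Phi_{02},\Phi_{11},\Lambda$ as polynomials in $z$ of degree at most two. These four quantities therefore vanish for all $z$.

Put $P=D(\omega t)/\omega$. Eq.~(\ref{n1}) gives $\Psi_1=z\omega P$. The coefficient of $z$ in (\ref{n2}) and that of $z^2$ in (\ref{n3}) give
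\begin{align}
P&=(2\rho-\bar\rho)t-s\bar t-2c_1\rho+|c|^2,\label{p1}\\
P&=t^2-\rho t+s\bar t.\label{p2}
\end{align}
Eqs.~(\ref{n4})--(\ref{n6}) give three expressions for the coefficient of $|\omega|^2z^2$ in $\re\Psi_2$:
\begin{equation}
|t|^2=\re(P-\bar ct)-2\rho_2t_2-|t|^2=|c|^2-4\rho_2t_2-\re\frac{D(\omega c)}{\omega}. \label{p3}
\end{equation}
Moreover, by (\ref{defs}) and the Sachs equations,
\[
D(\omega c)/\omega=2\rho_1c-2\rho t+2s\bar t .
\]

Write $c\cdot t=c_1t_1+c_2t_2$. Inserting the last relation and (\ref{p2}) in (\ref{p3}) yields the first two of the following equations. The other two are the real and imaginary parts of the equality between (\ref{p1}) and (\ref{p2}):
\begin{align}
t_1^2+3t_2^2+2\,c\cdot t&=0,\label{A}\\
|c|^2-2\rho_1c_1+2\,c\cdot t&=t_1^2+t_2^2+8\rho_2t_2,\label{B}\\
|c|^2-2\rho_1c_1+2\,c\cdot t&=t_1^2-t_2^2+6\rho_2t_2,\label{C}\\
(\rho_1+s_1)t_2+(\rho_2+c_2)t_1-\rho_2c_1&=t_1t_2.\label{D}
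\end{align}
These algebraic relations must be preserved along the rays. There, by (\ref{defs}), (\ref{p2}) and the Sachs equations,
\begin{equation}
\begin{aligned}
D\rho&=\rho^2+|s|^2, & Ds&=2s\,[\rho_1+i(c_2+2t_2)],\\
Dc&=c^2-4it_2s, & Dt&=3t^2-2\rho_1t-2it_2s.
\end{aligned}\label{flow}
\end{equation}
It will now be shown that this is possible only if $t=0$.

\medskip
\emph{The imaginary part.} Subtracting (\ref{C}) from (\ref{B}) gives $t_2(t_2+\rho_2)=0$. Suppose that $t_2\neq0$ on an open set, so that $t_2=-\rho_2$ there. By (\ref{flow}),
\[
0=D(t_2+\rho_2)=2t_2(3t_1-2\rho_1-s_1).
\]
Thus $3t_1=2\rho_1+s_1$, whence $9t_1^2-6\rho_1t_1=2\rho_1s_1+s_1^2$. A second differentiation gives
\[
0=D(2\rho_1+s_1-3t_1)=2\rho_1^2+s_1^2+4(s_2+\rho_2)^2+3\rho_2^2 .
\]
The right-hand side is positive, which is absurd. Hence $t_2\equiv0$.

\medskip
\emph{The real part.} Suppose that $t_1\neq0$ on an open set. Eqs.~(\ref{A}), (\ref{D}) and (\ref{C}) become
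\[
t_1=-2c_1\neq0,\qquad 2c_2=-3\rho_2,\qquad c_2^2=c_1(2\rho_1+7c_1).
\]
Where $\rho_2\neq0$, differentiating the second relation gives $c_1=\rho_1$, that is $s_1=0$. But then $Ds_1=-2s_2c_2=\frac{15}{2}\rho_2^2\neq0$. So $\rho_2=c_2=s_2=0$ on the whole open set, and the third relation gives $2\rho_1+7c_1=0$. This is again impossible, because
\[
D(2\rho_1+7c_1)=2\rho_1^2+2s_1^2+7c_1^2>0 .
\]

\medskip
Therefore $t\equiv0$, so that $P=0$ and $\Psi_0=\Psi_1=0$. By the Goldberg--Sachs theorem, a repeated principal null direction of a non-flat vacuum metric is geodesic and shear-free \cite{NP62,SKMHH03}. Thus $s=0$ and $c=\rho$ wherever $g$ is curved. Eqs.~(\ref{C}) and (\ref{D}) then read $\rho_1^2=\rho_2^2$ and $\rho_1\rho_2=0$. Together with (\ref{defs}) this proves that
\begin{equation}
\rho=\sigma=0,\qquad D\omega=0. \label{kundt}
\end{equation}
Finally, $\tau$ and $C$ are now independent of $z$, and $D\tau=0$ by (\ref{n1}). By (\ref{n5}), $\Psi_2$ keeps its flat value, zero. So $g$ is of type III or N.

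\subsection{Non-geodesic rays}

Without III the geodesic assumption cannot be dropped. Take $\eta=2\,du\,dv+dr^2+r^2d\varphi^2$ on $r>1$, and
\[
k=dr+p\,du-\frac{dv}{2p},\qquad \xi=p\,du+\tfrac12dr,\qquad p=\sqrt{\ln r}.
\]
Then $k\cdot k=k\cdot\xi=0$, and $k^\mu\nabla_\mu k=(2\xi-k)\,d\ln p/dr$ is not parallel to $k$. For $z\neq2$, shifts of $u$ and $v$ by functions of $r$ remove the mixed terms of $g_z$. Since $\det g_z=\det\eta$, the result is
\[
(2-z)\,du\,dv+2z\ln r\,du^2+(1-z/2)^{-2}dr^2+r^2d\varphi^2 .
\]
This is a vacuum pp-wave over a flat cone, and its principal direction is $\partial_v$, not $k$. It also shows that vacuum extended Kerr--Schild metrics with non-geodesic $k$ exist, a point left open in \cite{EK10}.

\section{Plane-fronted waves}

\subsection{The field equations}

By (\ref{kundt}), $k$ can be rescaled to a gradient $du$, and the level sets of $u$ are pieces of null hyperplanes. On an open dense set their normal direction is either locally constant (\emph{parallel fronts}, $n=0$) or has non-zero derivative with respect to $u$ (\emph{rotating fronts}, $n=1$). In the first case $u$ can be taken to be an inertial coordinate.

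In the second case, scale the normal $k_0(u)$ so that $e_1=\dot k_0$ is a unit vector. Complete it to a null frame $(k_0,l,e_1,e_2)$ with $k_0\cdot l=1$ and $e_2\cdot\dot e_1=0$. Then $\dot e_1+l$ and $\dot e_2$ are parallel to $k_0$. An origin $X_0(u)$ in each hyperplane can be moved along $e_1,e_2,k_0$ so as to remove in turn the components of $\dot X_0$ along $l,e_2,e_1$. The position vector is now written as
\[
X=X_0+x(e_1-vk_0)+ye_2 ,
\]
where $x\neq0$ because the hyperplanes foliate the region.

In both cases one obtains
\begin{equation}
\begin{aligned}
\eta&=dx^2+dy^2+N\,du\,\big[2\,dv+n\,(v^2-2\ell/x)\,du\big],\qquad N=x^{2n},\\
h&=N\,du\,(2A_j\,dx^j+H\,du),
\end{aligned}\label{form}
\end{equation}
where $x^j=(x,y)$ and $\ell(u,x,y)$ is affine in $x,y$. The condition $D\omega=0$ says that $A_j$ does not depend on $v$.

For $n=0$, $g$ is a Walker metric, and its Ricci tensor is given in \cite[\S4.1]{GP08}. For $n=1$, $g=x^2\tilde g$, where $\tilde g$ is a Walker metric over the hyperbolic plane. The same formulae then apply, together with the conformal transformation law
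\[
\mathrm{Ric}(g)=\mathrm{Ric}(\tilde g)+x\,\mathcal L_Y\tilde g-\tilde g,\qquad
Y=\mathrm{grad}_{\tilde g}\,x^{-1}=-\partial_x+A_x\partial_v .
\]
In both cases $R_{uv}=\frac12\partial_v^2H$, so that $H=vH_1+H_0$. Put
\[
F=\partial_xA_y-\partial_yA_x,\qquad \Div A=N^{-1}\partial_j(NA_j),\qquad L=\Div\nabla .
\]
The only components left are
\begin{align}
2R_{uj}&=J_j\equiv\partial_jH_1+N^{-1}\varepsilon_{jk}\partial_k(N^2F)-2nA_j,\label{ruj}\\
2R_{uu}&=N\big[\,Q-LH_0+2\Div\dot A-v\Div J\,\big],\label{ruu}
\end{align}
where $\varepsilon_{xy}=1$ and
\begin{equation}
Q=NF^2+2A\cdot\nabla H_1+H_1\Div A-2n|A|^2. \label{Q}
\end{equation}
The term $Q$ is quadratic in $h$ and all the others are linear. Hence II is equivalent to
\begin{equation}
J=0,\qquad LH_0=2\Div\dot A,\qquad Q=0. \label{sys}
\end{equation}
These equations are homogeneous in $h$, so $g_z$ is Ricci flat for all $z$. This proves the first part of Theorem 1.

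\subsection{Comparison with the linearised theory}

Conversely, Kundt showed that, near a generic point, every vacuum metric of type III or N with $\rho=0$ has the form $\eta+h$ of (\ref{form}), with $\ell=0$ and $\partial_vA=0$. This is the canonical form of \cite{Ku61} and \cite[\S31.5]{SKMHH03}, after the rescaling $v\to x^2v$ when $n=1$. In that form $J=0$, but in general $Q\neq0$. It remains to remove $Q$ by a change of coordinates.

The substitution $v\to v+\chi(u,x,y)$ preserves the form of $g$, with
\[
A\to A+\nabla\chi,\qquad H_1\to H_1+2n\chi
\]
(see also \cite{GP08}). Since $\Div J=LH_1-2n\Div A=0$, Eq.~(\ref{Q}) gives
\begin{equation}
Q\to Q+L(H_1\chi+n\chi^2). \label{gauge}
\end{equation}
Now $L=N^{-1/2}\nabla^2N^{1/2}$. So $L\Sigma=-Q$ has a local solution $\Sigma$, smooth in $u$, given by a logarithmic potential. It is enough to solve $H_1\chi+n\chi^2=\Sigma$.
\begin{itemize}
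\item For $n=1$, add a large constant to $\Sigma$ and take $\chi=-\frac12H_1+\sqrt{\Sigma+\frac14H_1^2}$.
\item For $n=0$, take $\chi=\Sigma/H_1$. One may assume $H_1\neq0$ at the given point. Indeed, the preliminary substitution $u\to\vartheta(u)$, $v\to v/\dot\vartheta$ replaces $H_1$ by $\dot\vartheta H_1-2\ddot\vartheta/\dot\vartheta$.
\end{itemize}
Define $\eta$ and $h$ by (\ref{form}) in the new coordinates. Then $Q=0$, and the exact equations coincide with the linearised ones. The proof of Theorem 1 is complete.

\section{The harmonic coordinates}

For the fields (\ref{form}) one has $\nabla^\mu h_{\mu\nu}=(\mathcal L_k\xi)_\nu+k_\nu\nabla^\mu\xi_\mu$, with $k=N^{-1}\partial_v$ and $\xi=N(A+\frac12H\,du)$. So III reduces to
\begin{equation}
H_1=-N^{-1}\partial_j(N^2A_j). \label{harm}
\end{equation}
Together with (\ref{sys}) this is an overdetermined system. It is solved below on each front $u=\mathrm{const}$.

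\subsection{Rotating fronts}

It will be shown that $A=0$ when $n=1$, so that $h$ cannot have rank two. With $\Theta=x^3F$, the equation $J=0$ reads
\begin{equation}
2A_j=\partial_jH_1+x^{-2}\varepsilon_{jk}\partial_k(x\Theta). \label{Arot}
\end{equation}
Its curl gives $\nabla^2\Theta=0$, and inserting it in (\ref{harm}) gives $\nabla^2(x^2H_1)=-2\Theta_{,y}$. Hence, on a disc, there are holomorphic functions $\phi,\psi$ of $\zeta$ such that
\[
\Theta=i(\bar\phi-\phi),\qquad x^2H_1=\psi+\bar\psi-x(\phi+\bar\phi).
\]
To compute $Q$, put $H_1=0$ in (\ref{Arot}) and (\ref{Q}), and then apply (\ref{gauge}) with $\chi=H_1/2$. The result is
\begin{equation}
\mathcal E\equiv4x^6Q=x^5\nabla^2(xH_1^2)-2x^2|\nabla(x\Theta)|^2+4x^2\Theta^2=0. \label{E}
\end{equation}
The idea is to evaluate this identity at $x=0$. That line lies outside the disc, so one must first prove that $\phi$ and $\psi$ are rational.

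The expression $\mathcal E$ is a quadratic form in $\psi,\psi',\phi,\phi'$ and their conjugates, and its coefficients are polynomials in $x$. Let $\mathcal M$ be its mixed part, made of the terms with one holomorphic and one antiholomorphic factor. From (\ref{E}),
\begin{equation}
\mathcal M=24|\psi|^2+O(x),\qquad
\mathcal M\big|_{\psi=\psi'=0}=8x^2|\phi|^2+O(x^3), \label{M}
\end{equation}
where the orders refer to the polynomial coefficients.

Consider the vector space over the field $\mathbb C(\zeta)$ spanned by $1,\psi,\psi',\phi,\phi'$ and their pairwise products. Choose a basis $f_0=1,f_1,\dots,f_m$. The functions $\zeta^af_i$ are linearly independent over $\mathbb C$. Since $\zeta$ and $\bar\zeta$ can be treated as independent variables, the products $f_i\bar f_j$ are linearly independent over $\mathbb C(\zeta,\bar\zeta)$. So the coefficient of each of them in $\mathcal E$ vanishes.

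For $i\geq1$ the coefficient of $f_i\bar f_i$ comes from $\mathcal M$ only. It is obtained by replacing $\psi,\psi',\phi,\phi'$ by their $i$-th coordinates, which are rational functions of $\zeta$. An identity between rational functions holds also at generic points of the line $x=0$. By the first of (\ref{M}), the $i$-th coordinate of $\psi$ vanishes on that line, and hence identically. This holds for all $i\geq1$, so $\psi$ is rational, and then so is $\psi'$. The second of (\ref{M}) now shows in the same way that $\phi$ is rational.

Therefore (\ref{E}) holds near a generic point of $x=0$, where
\[
H_1=\frac{m_2(y)}{x^2}+\frac{m_1(y)}{x}+O(1),\qquad \Theta=\theta_0(y)+x\,\theta_1(y)+O(x^2)
\]
with real coefficients. The leading term of $\mathcal E$ is $12m_2^2$, so $m_2=0$. The next one is then $2(m_1^2+\theta_0^2)x^2$, so $m_1=\theta_0=0$. The one after that is $-4\theta_1^2x^4$, so $\theta_1=0$.

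The harmonic function $\Theta$ thus has zero Cauchy data on $x=0$, and it vanishes. Then $x^2H_1$ is harmonic with zero Cauchy data, and it vanishes too. By (\ref{Arot}), $A=0$.

\subsection{Parallel fronts}

For $n=0$, Eq.~(\ref{harm}) turns $J=0$ into $\nabla^2A_j=0$. Hence $A_x+iA_y=f+\bar q$ with $f,q$ holomorphic, and
\[
H_1=-2\re f',\qquad F=2\im f'.
\]
The second equation of (\ref{sys}) becomes $\nabla^2H_0=4\re\dot f'$, with general solution $H_0=\re(\bar\zeta\dot f+W)$. This is (\ref{main}). A constant may be moved from $f$ to $\bar q$, at the price of a change in $W$. The last equation of (\ref{sys}) is
\begin{equation}
-\tfrac12Q=\re\big[(f^2)''+2\bar qf''\big]=0. \label{last}
\end{equation}
On each front there are three possibilities.
\begin{itemize}
\item If $f''\equiv0$, then (\ref{last}) reads $\re (f')^2=0$. This is case (a).
\item If $f''$ is a non-zero constant, then $(f^2)''+2q\overline{f''}$ is holomorphic with zero real part. So it is an imaginary constant. This is case (b).
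\item If $f'''\not\equiv0$, applying $\partial_\zeta\partial_{\bar\zeta}$ to (\ref{last}) gives $\re(\overline{q'}f''')=0$. The meromorphic function $q'/f'''$ takes imaginary values, so it is a constant $ib$. After moving a constant into $f$, one has $q=ibf''$. Then (\ref{last}) reads $\re(f^2)''=0$, whence
\[
f^2=ia_2\zeta^2+a_1\zeta+a_0,\qquad f''=\frac{4ia_0a_2-a_1^2}{4f^3}.
\]
This is case (c).
\end{itemize}
The alternative is locally constant on an open dense set of values of $u$. Conversely, (\ref{last}) holds in each of the three cases. This proves Theorem 2, except for the Petrov types, which are found in the next section.

\section{Spin}

The components of $h$ depend on the gauge, so the polarization will be defined by the curvature. For a wave with $\Psi_0=\Psi_1=\Psi_2=0$ there are two amplitudes \cite{Sz65,ELL73}. Under a rotation by an angle $\theta$ around the direction of propagation, $\Psi_4$ acquires the phase $e^{\mp2i\theta}$ and $\Psi_3$ the phase $e^{\mp i\theta}$. The first gives the usual transverse tidal force. The second couples longitudinal and transverse separations, and it is the spin-1, or vector, mode. The word spin refers here to this rotational weight, and no new particle state is implied.

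For the fields (\ref{main}) one has $\nabla_\mu k_\nu=\frac12H_1k_\mu k_\nu$. The Ricci identity gives $R_{uvuj}=-\frac12\partial_jH_1$, that is
\begin{equation}
R_{uvux}-iR_{uvuy}=f''. \label{psi3}
\end{equation}
Up to normalisation and the choice of orientation, this is $\Psi_3$. Hence $g$ is of type III exactly where $f''\neq0$, which completes the proof of Theorem 2. Since $\Psi_0=\Psi_1=\Psi_2=0$, a null rotation around $k$ leaves $\Psi_3$ unchanged and a boost rescales it. So every observer detects the vector mode.

The spin-2 amplitude is conveniently computed with the vectors $e_u=\partial_u-\frac12H\partial_v$ and $e=\partial_\zeta-A_\zeta\partial_v$, where $2A_\zeta=\bar f+q$:
\begin{equation}
\begin{aligned}
R(e_u,e,e_u,e)&=-\tfrac12\,e\big(e(H)-2\dot A_\zeta\big)\\
&=\tfrac12\big[vf'''-(\bar f+q)f''-q'\re f'+\dot q'\big]-\tfrac14\big[\bar\zeta\dot f''+W''\big].
\end{aligned}\label{psi4}
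\end{equation}

\medskip
\emph{Family (a).} The waves (\ref{cvv}) correspond to $f=W=0$ and $q=u^{-1}\partial_\zeta w$. They have $\Psi_3=0$. In fact the coordinate $V=v+w/(2u)$ brings them to the form
\[
dx^2+dy^2+2\,du\,dV+u^{-2}w\,du^2 .
\]
Their spin-1 character is thus a property of the harmonic representative, and their tidal effect has spin 2.

\medskip
\emph{Family (b).} Here the spin-1 amplitude is constant on each front. The choice $f=-\frac12a\zeta^2$, $q=\frac32a\zeta^2$, $W=\frac12\dot a\zeta^3$ gives
\begin{equation}
h=2a\,du\,\big[(x^2-y^2)\,dx-4xy\,dy\big]+2x\,(a\,v-\dot a\,y^2)\,du^2 , \label{example}
\end{equation}
where $a(u)$ is any smooth real function. This field is smooth on all of $\mathbb R^4$ and satisfies I, II and III. It is linear in the wave form $a(u)$, so that such waves obey an exact superposition law. Its spin-1 amplitude is $-a(u)$.

In case (c) the polynomial $f^2$ has a simple zero, so $f$ cannot be entire. Therefore family (b) contains all the type III waves (\ref{main}) which are regular on whole fronts.

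\medskip
\emph{Family (c).} Take $a_2\neq0$ and $W=0$. Then $f$ is single valued outside a cut joining the two zeros of $f^2$, and $f''=O(|\zeta|^{-3})$. By (\ref{psi3}) and (\ref{psi4}), the curvature in the above frame is $O(|\zeta|^{-2})$ at fixed $u$ and $v$. These are spin-1 waves whose curvature vanishes at transverse infinity, although $A$ grows linearly there.

\section{The sources}

In \cite{CVV02,CV04} the singularities of (\ref{cvv}) are smoothed out by null dust. The same cannot be done for the waves of family (c), as long as the form of the metric is kept.

Consider (\ref{form}) with $n=0$, $\partial_vA=0$ and $H=vH_1+H_0$, and impose no field equation. Put $e_j=\partial_j-A_j\partial_v$. The vector $Z=\partial_v+r\,e_j-\frac12r^2e_u$ is null for every real $r$, and
\[
R_{\mu\nu}Z^\mu Z^\nu=-r^3R_{uj}+\tfrac14r^4R_{uu}.
\]
The null energy condition, for small $r$ of both signs, forces $R_{uj}=0$. By (\ref{ruj}), $H_1-iF$ is then holomorphic also inside the matter, and so is the spin-1 amplitude $-\frac12\partial_\zeta(H_1-iF)$.

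If the metric is smooth on a whole front and this amplitude tends to zero at infinity, it vanishes by Liouville's theorem. Within this class of metrics, a localised source of a decaying spin-1 wave must therefore violate the null energy condition.

\section{Conclusions}

It has been shown that exact vacuum waves with spin 1 in their curvature do occur among the harmonic solutions of the linearised theory. They form families (b) and (c) of Theorem 2, while the waves of \cite{CVV02} belong to the remaining family (a). Without the gauge condition, the exact linearity known for Kerr--Schild metrics extends to all of Kundt's plane-fronted waves, and to no other curved nilpotent perturbation with geodesic rays.

The classification is local, and it leaves two cases open: perturbations which are not nilpotent, and non-geodesic rays outside the harmonic gauge. Sources whose interior metric is not of the form (\ref{form}) have not been considered.

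\end{document}
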